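\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}

\title{Cutting almost half of three measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct, for every $d\ge 3$, three smooth probability measures in $\R^d$ such that no convex set contains the same fraction $\alpha$ of each of them when $\alpha$ is slightly less than $1/2$, showing that the ham sandwich theorem does not extend to convex sets and arbitrary smaller fractions, however large the dimension is.
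\end{abstract}

\maketitle

\section{Introduction}

Many theorems on cutting several measures at once belong to one of two kinds. Those of the first kind divide the whole space into equal parts. The ham sandwich theorem \cite{stonetukey1942} halves any $d$ absolutely continuous probability measures in $\R^d$ by a hyperplane. More generally, for every positive integer $m$ the space splits into $m$ convex parts, each containing $1/m$ of every one of the $d$ measures \cite{soberon2012,kha2014}. The proofs depend on the symmetry that permutes the parts.

Those of the second kind look for a single simple set that contains a prescribed fraction $\alpha$ of every measure. On a circle, for any $\alpha$, this can be done by a union of arcs whose number depends only on the number of measures \cite{sw1985}. In $\R^d$ a half-space suffices for $d$ measures with well separated supports \cite{bhj2008}. For general measures Akopyan and Karasev \cite[Problem~5.1]{ak2013} asked which fractions can be cut by a convex set. Let $A(k,d)$ be the set of those $\alpha\in(0,1)$ for which any $k$ absolutely continuous probability measures $\mu_1,\ldots,\mu_k$ in $\R^d$ admit a convex set $K$ with
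\[
\mu_1(K)=\dots=\mu_k(K)=\alpha.
\]
For $2\le k\le d$ this set contains $1/2,1/3,1/4,\ldots$ and contains nothing above $1/2$. The basic question in this range is whether it is the whole of $(0,1/2]$; see also the discussion in the survey \cite{rps2022}.

We answer this question in the negative for all $3\le k\le d$. Three measures give a counterexample in every dimension.

\begin{theorem}
\label{theorem:main}
For every $d\ge 3$ there exist $\epsilon_d>0$ and three probability measures $\mu_1,\mu_2,\mu_3$ in $\R^d$, with smooth positive even densities, such that no convex set $K\subset\R^d$ satisfies
\[
\frac12-\epsilon_d<\mu_1(K)=\mu_2(K)=\mu_3(K)<\frac12 .
\]
In particular, $1/2$ is an isolated point of $A(k,d)$ whenever $3\le k\le d$.
\end{theorem}

The number $\epsilon_d$ has to tend to zero as $d$ grows, see Remark~\ref{remark:fans}. For $d$ measures, as in the ham sandwich theorem, the gap does not shrink.

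\begin{corollary}
\label{corollary:uniform}
There is an absolute constant $\epsilon_0>0$ such that $A(d,d)$ is disjoint from the interval $(1/2-\epsilon_0,1/2)$ for every $d\ge 3$.
\end{corollary}

The version of the problem for colored finite sets concerns \emph{balanced islands}, studied in the plane in \cite{aichholzer2018}. With three colors, even approximately balanced islands of a given size need not exist.

\begin{corollary}
\label{corollary:islands}
Let $d\ge 3$ and $1/2-\epsilon_d<\alpha<1/2$. There is $c>0$ with the following property. For all large $n$ there are three disjoint $n$-point sets $P_1,P_2,P_3\subset\R^d$, with union in general position, such that every convex set $K$ has $\big||K\cap P_i|-\alpha n\big|>cn$ for some $i$.
\end{corollary}

Here is how these statements relate to earlier work. It is shown in \cite[Section~5]{ak2013} that $A(k,d)$ is empty for $k\ge d+2$ and that $A(d+1,d)=\{1/2,1/3,\ldots\}$. These examples pin the convex set down by measures concentrated near the vertices of a simplex, so they spend one measure on each dimension. In the opposite direction, equipartitions by fans \cite{simon2015,schnider2019} put certain fractions into $A(k,d)$ when $d$ is large compared to $k$ and to the denominator. For $k=d=2$, a positive answer for all $\alpha\le 1/2$ is deduced in \cite{ak2013,aichholzer2018} from a statement on $3$-fans \cite[Theorem~3.2]{bd2007}; the case of two measures is neither used nor treated below. To our knowledge, \emph{for $3\le k\le d$ no fraction $\alpha\le 1/2$ had previously been excluded from $A(k,d)$.}

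The difficulty is that three measures cannot confine a convex set to a small family. Our proof is analytic. The measures force $K$ to be close to a half-space, so its boundary is the graph of a small, but otherwise arbitrary, convex function $h$ on a hyperplane. To first order the equalities $\mu_1(K)=\mu_2(K)=\mu_3(K)$ are linear in $h$. We contradict them by a linear combination whose coefficients depend on the hyperplane. The measures and the coefficients are built together from faster and faster oscillations, whose products add up to a prescribed positive function. This last idea comes from Nash's construction of $C^1$ isometric embeddings \cite{nash1954}.

We do not determine the sets $A(k,d)$ completely, and the proof gives no explicit value of $\epsilon_d$. In particular, it remains open whether $A(d,d)$ contains all sufficiently small fractions when $d\ge 3$.

\section{Reduction to a lemma on central hyperplanes}
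\label{section:reduction}

From now on $d\ge 3$ and $S$ is the unit sphere of $\R^d$. Integrals over a linear subspace, or over its unit sphere, are taken with respect to the Lebesgue measure or the surface measure. The following lemma is proved in Sections~\ref{section:oscillation} and~\ref{section:proof}.

\begin{lemma}
\label{lemma:key}
There exist smooth even functions $f,g:S\to\R$ with $\int_S f=\int_S g=0$ and a continuous function $\phi:S\to\R$ such that
\[
\int_{S\cap u^\perp}\big(g+\phi(u)f\big)\,h\ \ge\ \max_{S\cap u^\perp}h
\]
for every $u\in S$ and every seminorm $h$ on the hyperplane $u^\perp$.
\end{lemma}

\begin{remark}
The function $\phi$ cannot be constant, as one sees by taking the Euclidean norm for $h$ and averaging over $u$. For $d\ge 4$ the weights $g+\phi(u)f$ cannot all be positive pointwise either. Indeed, by Carath\'eodory's theorem zero is a convex combination of the values of $(f,g)$ at three points, and these points lie in some $u^\perp$.
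\end{remark}

We identify measures with their densities. Let $\gamma_r$ be the centered Gaussian measure in $\R^d$ with covariance $r^2I$, and put
\[
c_0=\frac{1}{\sqrt{2\pi}},\qquad \Psi(t)=c_0\int_0^t e^{-y^2/2}\,dy .
\]
Then $\gamma_r\{x:\langle x,u\rangle\ge -t\}=1/2+\Psi(t/r)$ for $u\in S$. The function $\Psi$ is odd, and it is concave on $[0,\infty)$.

Choose a smooth compactly supported function $\chi$ on $(0,\infty)$ with
\[
\int_0^\infty\chi(r)r^{d-2}\,dr=0,\qquad \int_0^\infty\chi(r)r^{d-1}\,dr=3\sqrt d,
\]
and put $\bar f(x)=\chi(|x|)f(x/|x|)$ and $\bar g(x)=\chi(|x|)g(x/|x|)$. These are smooth even compactly supported functions on $\R^d$. Their integrals over $\R^d$ and over every $u^\perp$ vanish.

If $h\ge 0$ is convex and positively homogeneous of degree one on $u^\perp$, then
\begin{equation}
\label{equation:homogeneous}
\int_{u^\perp}\big(\bar g+\phi(u)\bar f\big)\,h\ \ge\ 3\int_{u^\perp}\gamma_1h .
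\end{equation}
Indeed, neither side changes when $h$ is replaced by its even part, which is a seminorm. For a seminorm with maximum $1$ on the unit sphere, the left side is at least $3\sqrt d$ by Lemma~\ref{lemma:key}, and the right side is at most $3\int_{u^\perp}\gamma_1(z)|z|\,dz\le 3\sqrt d$.

We will twice use a standard compactness fact: a sequence of non-negative convex functions whose integrals over each fixed ball are eventually bounded has a locally uniformly convergent subsequence. It holds because the value of a convex function at a point is at most its mean over a ball around that point, and a bounded convex function is Lipschitz on smaller balls. When the functions are defined on hyperplanes $u_n^\perp$ with $u_n\to u_0$, we identify $u_n^\perp$ with $u_0^\perp$ by rotations tending to the identity.

Adding the difference of two Gaussians removes the homogeneity assumption from \eqref{equation:homogeneous}.

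\begin{lemma}
\label{lemma:linear}
For all sufficiently small $\eta>0$ the following holds. If $u\in S$ and $h\ge 0$ is a convex function on $u^\perp$ with $h(0)=0$ and $\int_{u^\perp}\gamma_2h<\infty$, then
\[
\int_{u^\perp}\Big(\gamma_2-\gamma_1+\eta\big(\bar g+\phi(u)\bar f\big)\Big)\,h\ \ge\ 2\eta\int_{u^\perp}\gamma_1h .
\]
\end{lemma}

\begin{proof}
Put $P(h)=\int_{u^\perp}(\bar g+\phi(u)\bar f)h$ and
\[
D(h)=\int_{u^\perp}(\gamma_2-\gamma_1)h=\frac12\int_{u^\perp}\big(h(2z)-2h(z)\big)\gamma_1(z)\,dz .
\]
The last integrand is non-negative, since $h$ is convex and $h(0)=0$.

If the lemma fails, then there are positive $\eta_n\to0$, vectors $u_n\to u_0$, and functions $h_n$ on $u_n^\perp$ as in the statement, with
\[
\int_{u_n^\perp}\gamma_1h_n=1,\qquad D(h_n)+\eta_nP(h_n)<2\eta_n .
\]
The numbers $P(h_n)$ are bounded, because $|\bar f|$ and $|\bar g|$ are bounded by a multiple of $\gamma_1$. Hence $D(h_n)\to0$ and $P(h_n)<2$. Pass to a subsequence for which $h_n\to h$ locally uniformly. Then $P(h)\le 2$. The integrals $\int\gamma_2h_n=1+D(h_n)$ are bounded and $\gamma_1/\gamma_2$ tends to zero at infinity, so $\int_{u_0^\perp}\gamma_1h=1$.

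By Fatou's lemma $h(2z)=2h(z)$ for all $z$. The ratio $h(rz)/r$ is non-decreasing in $r>0$, so it is constant. Thus $h$ is positively homogeneous, and \eqref{equation:homogeneous} gives $P(h)\ge3$, a contradiction.
\end{proof}

We also need the Gaussian isoperimetric inequality \cite{borell1975}: if a Borel set $E$ has $\gamma_1(E)\ge 1/2+\Psi(a)$, then its $r$-neighborhood has $\gamma_1$-measure at least $1/2+\Psi(a+r)$.

\begin{proof}[Proof of Theorem~\ref{theorem:main} from Lemma~\ref{lemma:key}]
Fix $\eta\in(0,1/2]$ so small that Lemma~\ref{lemma:linear} applies and that $\eta|\bar f|$ and $\eta|\bar g|$ are at most $\frac1{16}\min(\gamma_1,\gamma_2)$ everywhere. Put $\kappa=1/2+\eta$. For $0<\delta\le1/2$ define
\[
\mu_1=\gamma_1,\qquad
\mu_2=(1-\kappa\delta)\gamma_2+\kappa\delta\,\gamma_\delta+\eta\bar g,\qquad
\mu_3=\gamma_1+\eta\bar f .
\]
These are probability measures with smooth positive even densities, and $\mu_2\ge\gamma_2/4$. We show that for small $\delta$ the theorem holds with $\epsilon_d=\delta^2$.

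Suppose that it does not. Then along a sequence $\delta\to0$ there are convex sets $K$ and numbers $\epsilon$ such that
\[
\mu_1(K)=\mu_2(K)=\mu_3(K)=\frac12-\epsilon,\qquad 0<\epsilon<\delta^2 .
\]
We omit the index of the sequence and take all limits along it. We may assume that $K$ is closed. Let $t$ be the distance from the origin to $\partial K$, taken with the minus sign if $0\notin K$. A supporting hyperplane at a nearest boundary point gives $u\in S$ with
\[
-tu\in K,\qquad K\subseteq H:=\{x:\langle x,u\rangle\ge-t\}.
\]
Put $H_0=\{x:\langle x,u\rangle\ge0\}$ and $N=H\setminus K$. The integrals of $\bar f$ and $\bar g$ over $H_0$ and over $u^\perp$ are zero, so their integrals over $H$ are $O(t^2)$. We also have
\begin{equation}
\label{equation:defect}
\gamma_1(N)=\epsilon+\Psi(t).
\end{equation}

\emph{First step: $t\to0$.} When $t\le0$, equation \eqref{equation:defect} gives $\Psi(|t|)\le\epsilon$, and so $|t|=O(\delta^2)$.

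When $t>0$, the set $K$ contains the ball of radius $t$ around the origin. By convexity it contains the $(t/2)$-neighborhood of $K/2$. Since $\gamma_1(K)<1/2$, the isoperimetric inequality gives
\[
\gamma_2(K)=\gamma_1(K/2)\le\frac12-\Psi(t/2).
\]
Moreover,
\[
\gamma_1(K\triangle H_0)=\epsilon+2\gamma_1(K\setminus H_0)\le\epsilon+2\Psi(t)\le\epsilon+4\Psi(t/2),
\]
and $\eta\left|\int_K\bar g\right|\le\gamma_1(K\triangle H_0)/16$. Therefore
\[
\epsilon=\frac12-\mu_2(K)\ \ge\ \frac12\Psi(t/2)-\frac\delta2-\frac{\epsilon+4\Psi(t/2)}{16}.
\]
Thus $\Psi(t/2)=O(\delta)$, and $t\to0$ in this case too.

\emph{Second step: the limit shape of $N$.} Put $s=\epsilon+|t|$, so that $s\to0$. Pass to a subsequence on which $u\to u_0$ and $t/s\to\tau\in[-1,1]$. From \eqref{equation:defect} we get $\gamma_1(N)\le s$. Since $|\Psi(y)|\le|y|$, we also get
\begin{equation}
\label{equation:tails}
\gamma_2(N)\le4\mu_2(N)=4\Big(\mu_2(H)-\frac12+\epsilon\Big)=O(s).
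\end{equation}
As $\gamma_1(N)\to0$, every fixed ball in the open half-space $\{\langle x,u_0\rangle>0\}$ eventually meets $K$. By convexity, every compact subset of this half-space is eventually contained in $K$.

For $z\in u^\perp$ let $a(z)=\inf\{y:z+yu\in K\}$, with value $+\infty$ if there is no such $y$. This is a convex function with $a\ge-t$ and $a(0)=-t$. Fix $R>1$. Eventually $K$ contains all the points $z+yu$ with $|z|\le R$ and $1\le y\le R$. Then the part of $N$ in the cylinder $\{|z|\le R,\ |y|\le R\}$ is exactly
\[
\{z+yu:\ |z|\le R,\ -t\le y<a(z)\}.
\]
Its volume is $O(s)$, because $\gamma_1(N)\le s$. Hence the non-negative convex functions $(a+t)/s$ have eventually bounded integrals over each ball. On a subsequence they converge locally uniformly to a convex function $h\ge0$ on $u_0^\perp$ with $h(0)=0$. It follows that
\begin{equation}
\label{equation:limit}
\frac1s\int_N\psi\ \longrightarrow\ \int_{u_0^\perp}\psi h
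\end{equation}
for every continuous compactly supported function $\psi$ on $\R^d$.

Approximating $\gamma_2$ from below, we obtain
\[
\int_{u_0^\perp}\gamma_2h\le\liminf\frac{\gamma_2(N)}{s}<\infty .
\]
The convergence \eqref{equation:limit} also holds for $\psi=\gamma_1$, by \eqref{equation:tails} and because $\gamma_1/\gamma_2$ tends to zero at infinity. So \eqref{equation:defect} yields
\begin{equation}
\label{equation:M}
M:=\int_{u_0^\perp}\gamma_1h=1-|\tau|+c_0\tau .
\end{equation}

\emph{Third step: the contradiction.} Consider the signed measure
\[
\omega=\mu_2-\mu_1+\phi(u)(\mu_3-\mu_1)
=(1-\kappa\delta)\gamma_2+\kappa\delta\,\gamma_\delta-\gamma_1+\eta\big(\bar g+\phi(u)\bar f\big).
\]
It vanishes on $K$, so $\omega(N)=\omega(H)$. Dropping the non-negative term $\kappa\delta\gamma_\delta$ and using the second step together with Lemma~\ref{lemma:linear}, we find
\[
\liminf\frac{\omega(N)}{s}\ge2\eta M .
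\]
On the other hand,
\[
\omega(H)=(1-\kappa\delta)\Psi(t/2)+\kappa\delta\,\Psi(t/\delta)-\Psi(t)+O(t^2).
\]
Here $\delta\Psi(t/\delta)\le c_0t+o(s)$. For $t\ge0$ this follows from concavity, and for $t<0$ it follows from $|t|/\delta=O(\delta)$. Consequently
\[
\limsup\frac{\omega(H)}{s}\le\Big(\frac12+\kappa-1\Big)c_0\tau=\eta c_0\tau .
\]
Together with \eqref{equation:M} this gives $0\le 2M\le c_0\tau\le M$. Hence $M=\tau=0$, which contradicts \eqref{equation:M}.
\end{proof}

For the corollaries we use the Blaschke selection theorem in the following form. If convex sets $K_n$ all meet a fixed ball, then on a subsequence their distance functions converge locally uniformly to the distance function of a non-empty closed convex set $K$. Every compact subset of the interior of $K$ eventually lies in $K_n$, and every compact set disjoint from $K$ is eventually disjoint from $K_n$. Since $\partial K$ has zero volume, we then have
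\begin{equation}
\label{equation:blaschke}
\nu_n(K_n)\to\nu(K)
\end{equation}
whenever probability measures $\nu_n$ converge weakly to an absolutely continuous probability measure $\nu$.

\begin{proof}[Proof of Corollary~\ref{corollary:uniform}]
Put $\epsilon_0=\min(\epsilon_3,\epsilon_4)$ and let $1/2-\epsilon_0<\alpha<1/2$. The cases $d=3,4$ are contained in Theorem~\ref{theorem:main}. For $d=4+j$ with $j\ge1$ we add measures concentrated near the vertices of a simplex, as in \cite{ak2013}.

Write $\R^d=\R^4\times\R^j$, and let $v_0,\ldots,v_j$ be the vertices of a regular simplex in $\{0\}\times\R^j$ centered at the origin. Take the three measures of Theorem~\ref{theorem:main} in $\R^4$, each multiplied by the standard Gaussian measure of $\R^j$. Add the $j+1$ uniform measures on the unit balls centered at $nv_0,\ldots,nv_j$. This makes $d$ measures.

Suppose that for every $n$ a convex set $K_n$ cuts the fraction $\alpha$ from all of them. The sets $K_n$ meet a fixed ball, so a subsequence converges to a closed convex set $K$. Take $x\in K$, points $x_n\in K_n$ tending to $x$, and points $y_n\in K_n$ with $|y_n-nv_l|\le1$. For $r\ge0$ the points $x_n+\frac rn(y_n-x_n)$ eventually lie in $K_n$ and tend to $x+rv_l$. Hence $K+rv_l\subseteq K$ for all $l$ and all $r\ge 0$. The vectors $v_l$ positively span $\R^j$, so $K=K'\times\R^j$ with $K'\subseteq\R^4$ convex. By \eqref{equation:blaschke} we have $\mu_i(K')=\alpha$ for $i=1,2,3$, contrary to Theorem~\ref{theorem:main}.
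\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:islands}]
Sample independently an infinite sequence of points from each $\mu_i$, and let $P_i$ consist of the first $n$ points of the $i$th sequence. Almost surely all the points are in general position and the uniform measures on $P_i$ converge weakly to $\mu_i$. Fix such sequences. If no $c>0$ works for them, then along a subsequence there are convex sets $K_n$ with $|K_n\cap P_i|/n\to\alpha$ for $i=1,2,3$. These sets meet a fixed ball, and by \eqref{equation:blaschke} a limit of them contradicts Theorem~\ref{theorem:main}.
\end{proof}

\begin{remark}
\label{remark:fans}
In Theorem~\ref{theorem:main} one must have $\epsilon_d=O(1/d)$, by the known equipartitions with regular fans (compare \cite{simon2015}). We recall the argument. Let $p$ be an odd prime with $3p-1\le d$. An orthonormal pair of vectors divides the plane they span into $p$ equal sectors, and hence divides $\R^d$ into $p$ wedges. The space of such pairs is $(d-3)$-connected, and $\mathbb Z/p$ acts on it by rotations. If no such fan equipartitioned three given measures, we would get an equivariant map from this space to a sphere of dimension $3p-4\le d-3$ with a free action. Dold's theorem \cite{dold1983} says that there is no equivariant map from an $n$-connected space to a free complex of dimension at most $n$. So an equipartition exists, and $(p-1)/2$ consecutive wedges form a convex set. Thus $\frac12-\frac1{2p}\in A(3,d)$, and it remains to apply Bertrand's postulate.
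\end{remark}

\section{Realizing oscillating functions by integrals over hyperplanes}
\label{section:oscillation}

To prove Lemma~\ref{lemma:key} we regard the integral in it as a function of the pair $(u,h)$. Seminorms on $u^\perp$ correspond, by orthogonal projection, to seminorms on $\R^d$ that vanish at $u$. Put
\[
\mathcal P=\Big\{(u,h):\ u\in S,\ h\text{ is a seminorm on }\R^d,\ h(u)=0,\ \max_Sh=1\Big\}.
\]
All these seminorms are $1$-Lipschitz, so $\mathcal P$ is a compact subset of $S\times C(S)$. A continuous function $G$ on $S$ defines a continuous function on $\mathcal P$,
\[
TG(u,h)=\int_{S\cap u^\perp}Gh .
\]

\begin{definition}
A function on $\mathcal P$ is \emph{realizable} if it is a uniform limit of functions $TG$, where $G:S\to\mathbb C$ is smooth and even and $\int_SG=0$.
\end{definition}

Realizable functions form a closed linear subspace $\mathcal R$ of $C(\mathcal P)$. It is stable under taking real parts, and its real elements are limits of $TG$ with real $G$. Averaging over $u$ shows that $\mathcal R$ contains no positive function. We show that it comes close to many oscillating ones.

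Fix an orthonormal pair $e,v$. For $u\in S\setminus v^\perp$ the hyperplane $u^\perp$ meets the line $e+\R v$ at the single point
\[
x(u)=e+\theta(u)v,\qquad\text{where}\quad\theta(u)=-\frac{\langle u,e\rangle}{\langle u,v\rangle}.
\]
Call a function $b$ on $S$ an \emph{amplitude} (for this pair) if it is continuous, even, and zero in a neighborhood of $S\cap v^\perp$. Products containing an amplitude are understood to be zero for $u\in v^\perp$.

\begin{lemma}
\label{lemma:oscillation}
For every amplitude $b$, the uniform distance from the function
\[
(u,h)\mapsto b(u)\,h(x(u))\,e^{i\lambda\theta(u)}
\]
to $\mathcal R$ tends to zero as $\lambda\to+\infty$.
\end{lemma}

We use functions concentrated in a thin tube around the line and oscillating along it. Put $m=d-2$. Choose orthonormal coordinates $(w,y,z)\in\R^m\times\R\times\R$ in which $v=(0,1,0)$ and $e=(0,0,1)$. For $u\notin v^\perp$ the hyperplane $u^\perp$ has the equation
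\[
y=\langle p,w\rangle+\theta z,\qquad p\in\R^m,\quad\theta=\theta(u).
\]
Amplitudes are exactly the continuous compactly supported functions of $(p,\theta)$. Put
\[
J=\sqrt{1+|p|^2+\theta^2}.
\]
Given smooth compactly supported functions $\beta$ on $\R^m$ and $a$ on $\R$, and given $\lambda\ge1$, define
\[
F_\lambda(w,y)=\lambda^m\beta(\lambda w)\,a(y)\,e^{i\lambda y},\qquad
G_\lambda(w,y,z)=|z|^{-d}F_\lambda(w/z,\,y/z),
\]
with $G_\lambda=0$ for $z=0$. The function $G_\lambda$ is even, homogeneous of degree $-d$, and smooth away from the origin. Write $\widehat\beta(p)=\int e^{i\langle p,\xi\rangle}\beta(\xi)\,d\xi$.

\begin{claim}
\label{claim:tube}
As $\lambda\to\infty$ we have $\int_SG_\lambda\to0$. Moreover, uniformly over $(u,h)\in\mathcal P$ with $u\notin v^\perp$,
\begin{equation}
\label{equation:tube}
TG_\lambda(u,h)=2J\,\widehat\beta(p)\,a(\theta)\,h(x(u))\,e^{i\lambda\theta}+O(\lambda^{-1/3}).
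\end{equation}
\end{claim}

\begin{proof}
Let $V$ be an $n$-dimensional subspace of $\R^d$ and let $L:\R^n\to V$ be a linear isomorphism with Jacobian $|\det L|$. If $\Omega$ is continuous, even, and homogeneous of degree $-n$ on $V\setminus\{0\}$, then
\begin{equation}
\label{equation:chart}
\int_{S\cap V}\Omega=2\,|\det L|\int_{\R^{n-1}}\Omega(L(\xi,1))\,d\xi .
\end{equation}
To see this, integrate $\Omega$ over the set $L(\{(\xi,z):1\le|z|\le2\})$, once in polar coordinates and once by Fubini's theorem, and divide by $\log2$.

For $V=\R^d$ we obtain
\[
\int_SG_\lambda=2\int F_\lambda=2\,\widehat\beta(0)\int a(y)e^{i\lambda y}\,dy\to0 .
\]
Next take $V=u^\perp$, $\Omega=G_\lambda h$, and $L(w,z)=(w,\langle p,w\rangle+\theta z,z)$, whose Jacobian is $J$. After the substitution $w=\xi/\lambda$, formula \eqref{equation:chart} becomes
\begin{equation}
\label{equation:integral}
TG_\lambda(u,h)=2J\,e^{i\lambda\theta}\int_{\R^m}e^{i\langle p,\xi\rangle}\beta(\xi)\,q(\xi)\,d\xi,
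\end{equation}
where
\[
q(\xi)=a(y)\,h(w,y,1),\qquad w=\frac\xi\lambda,\quad y=\theta+\frac{\langle p,\xi\rangle}{\lambda}.
\]
Replacing $q(\xi)$ by $q(0)$ gives the main term of \eqref{equation:tube}. It remains to estimate the difference.

Below, $C$ denotes constants depending only on $d$, $a$, and $\beta$. Let $B$ be a ball centered at the origin that contains the support of $\beta$ in its interior. Both \eqref{equation:integral} and the main term vanish unless $|\theta|\le C(1+|p|)$. So we may assume that $J\le C(1+|p|)$.

Suppose first that $|p|\le\lambda^{1/3}$. The function $a(y)h(w,y,1)$ is $C$-Lipschitz on $B\times\R$. Hence $|q(\xi)-q(0)|\le C(1+|p|)/\lambda$ on $B$. The difference is therefore at most
\[
C(1+|p|)^2/\lambda\le C\lambda^{-1/3}.
\]

Suppose now that $|p|>\lambda^{1/3}$. The main term is at most $C/|p|$, because $\widehat\beta$ decreases rapidly. To bound \eqref{equation:integral} we use the convexity of $h$. Consider a chord of $B$ of the form
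\[
\xi=\xi_0+r\,p/|p|,\qquad \xi_0\perp p .
\]
On this chord $y=\theta+r|p|/\lambda$, and $w$ is an affine function of $y$ with $|dw/dy|=1/|p|\le1$. Thus $h(w,y,1)$ is a convex $2$-Lipschitz function of $y$, and its second derivative is a positive measure of mass at most $4$. The function itself is at most $C$ when $y$ lies in the support of $a$. By the product rule, on the chord we have $|q|\le C$ and $|dq/dy|\le C$, and the measure $d^2q/dy^2$ has total variation at most $C$.

In the variable $r$ the last two bounds are multiplied by $|p|/\lambda$. So the second derivative in $r$ of the compactly supported function $\beta q$ is a measure of total variation at most $C(1+|p|/\lambda)$. Two integrations by parts give
\[
\left|\int e^{i|p|r}\beta q\,dr\right|\le\frac{C}{|p|^2}\Big(1+\frac{|p|}\lambda\Big).
\]
We integrate over $\xi_0$ and multiply by $2J\le C|p|$ to get
\[
|TG_\lambda(u,h)|\le C\Big(\frac1{|p|}+\frac1\lambda\Big)\le C\lambda^{-1/3}.\qedhere
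\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:oscillation}]
Let $b$ be supported in the region $|p|<R$, $|\theta|<R$, and let $\zeta>0$. The function $b/(2J)$ is a uniform limit of finite sums $\sum_jc_j(p)a_j(\theta)$, where the $c_j$ and $a_j$ are smooth and supported in $|p|\le R$ and $|\theta|\le R$. Each $c_j$ is a limit, in the Schwartz space, of Fourier transforms of smooth compactly supported functions. Since $J\le1+R+|p|$ for $|\theta|\le R$, we can therefore choose finitely many pairs $\beta_j,a_j$ with
\[
\Big|\,b-\sum_j2J\,\widehat\beta_j(p)\,a_j(\theta)\Big|\le\zeta
\]
everywhere, the left side being zero for $|\theta|>R$. For $|\theta|\le R$ we have $h(x(u))\le1+R$.

Let $G$ be the sum of the functions $G_\lambda$ built from these pairs, minus the mean value of this sum on $S$. Then $TG\in\mathcal R$. By Claim~\ref{claim:tube} the subtracted constant tends to zero, and
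\[
\big|TG(u,h)-b(u)h(x(u))e^{i\lambda\theta(u)}\big|\le(1+R)\zeta+o(1)
\]
uniformly over the pairs with $u\notin v^\perp$. Such pairs are dense in $\mathcal P$, as one sees by rotating a pair slightly. Both functions are continuous, so the bound holds on all of $\mathcal P$. Since $\zeta$ is arbitrary, the lemma follows.
\end{proof}

\section{Proof of Lemma \ref{lemma:key}}
\label{section:proof}

Let $\mathcal Q$ be the uniform closure of the set of functions
\[
(u,h)\mapsto Y(u,h)+\phi(u)X(u,h),
\]
where $X,Y\in\mathcal R$ are real and $\phi$ is a real continuous even function on $S$. Our goal is to find a positive function in $\mathcal Q$. We start from $0\in\mathcal Q$ and add non-negative functions one at a time, as in Nash's iteration \cite{nash1954}.

Call a function on $\mathcal P$ \emph{elementary} if it has the form
\[
E(u,h)=b(u)\,h(x(u))
\]
for some orthonormal pair $e,v$ and some amplitude $b\ge0$ for this pair. Elementary functions are continuous and non-negative.

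\begin{claim}
\label{claim:step}
If $Q\in\mathcal Q$ and $E$ is elementary, then $Q+E\in\mathcal Q$.
\end{claim}

\begin{proof}
Since $\mathcal Q$ is closed, it is enough to consider $Q=Y+\phi X$. Let $b$ and $\theta$ correspond to $E$. Choose an amplitude $\rho$ for the same pair, with $0\le\rho\le1$ and with $\rho=1$ on the support of $b$. Put
\[
c_\lambda(u)=\rho(u)\cos\lambda\theta(u).
\]
This is a continuous even function on $S$, and $c_\lambda E=E\cos\lambda\theta$.

Both $b$ and $\phi b$ are amplitudes. Taking real parts in Lemma~\ref{lemma:oscillation}, we obtain real functions $U_\lambda,V_\lambda,W_\lambda\in\mathcal R$ with
\[
U_\lambda=E\cos\lambda\theta+o(1),\qquad
V_\lambda=\phi E\cos\lambda\theta+o(1),\qquad
W_\lambda=E\cos2\lambda\theta+o(1),
\]
uniformly on $\mathcal P$ as $\lambda\to\infty$. Fix $\zeta>0$ and put
\[
\phi'=\phi+\zeta c_\lambda,\qquad
X'=X+\frac2\zeta U_\lambda,\qquad
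Y'=Y-\frac2\zeta V_\lambda-W_\lambda .
\]
Then $Y'+\phi'X'\in\mathcal Q$, and
\[
Y'+\phi'X'=Q+\zeta c_\lambda X+\frac2\zeta\big(\phi U_\lambda-V_\lambda\big)+\big(2c_\lambda U_\lambda-W_\lambda\big).
\]
As $\lambda\to\infty$, the third summand tends to zero uniformly. The last one tends uniformly to $E$, because $2\cos^2\lambda\theta-\cos2\lambda\theta=1$. Hence the distance from $Q+E$ to $\mathcal Q$ is at most $\zeta\max|X|$. This holds for every $\zeta>0$, so $Q+E\in\mathcal Q$.
\end{proof}

\begin{claim}
\label{claim:cover}
There are elementary functions $E_1,\ldots,E_n$ with $E_1+\dots+E_n\ge2$ on $\mathcal P$.
\end{claim}

\begin{proof}
Let $(u_0,h_0)\in\mathcal P$. The seminorm $h_0$ is non-zero and vanishes at $u_0$, so there is a unit vector $e\perp u_0$ with $h_0(e)>0$. Take $v=u_0$ and an amplitude $b\ge0$ with $b(u_0)=1$. Then $x(u_0)=e$, so the corresponding elementary function is positive in a neighborhood of $(u_0,h_0)$. Finitely many such neighborhoods cover the compact space $\mathcal P$. It remains to multiply the corresponding amplitudes by a large constant.
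\end{proof}

By the two claims, $\mathcal Q$ contains a function that is at least $2$ everywhere. So there are real $X,Y\in\mathcal R$ and a continuous function $\phi$ with $Y+\phi X\ge3/2$ on $\mathcal P$. Keep this $\phi$, and approximate $X$ and $Y$ by $Tf$ and $Tg$, where $f$ and $g$ are real smooth even functions with zero integrals. For sufficiently good approximations,
\[
\int_{S\cap u^\perp}\big(g+\phi(u)f\big)\,h\ge1\qquad\text{for all }(u,h)\in\mathcal P .
\]
Any non-zero seminorm on $u^\perp$, divided by its maximum on $S\cap u^\perp$ and composed with the orthogonal projection onto $u^\perp$, gives a point of $\mathcal P$. This proves Lemma~\ref{lemma:key}. \qed

\end{document}
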